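\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\feasibles}{\mathcal{F}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\rank}{\mathrm{rank}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Core of Elections with Matroid Constraints and Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the core of elections in which the selected candidates must respect several quotas, and each coalition of voters is entitled to its proportional share of every quota. With a single quota, the core was recently shown to be non-empty for approval ballots, and non-empty up to one candidate for additive utilities. We prove that neither result extends to quotas on disjoint groups of candidates: already for approval ballots, the core can be empty up to any fixed number of candidates. We then show how much stability can be guaranteed. For every matroid, all additive utilities, and every $\epsilon \in (0,1]$, there is an outcome that no coalition can improve, for all its members, by a factor of $1+\epsilon$ plus $O(\epsilon^{-1}\log(2/\epsilon))$ candidates. This trade-off is optimal up to the logarithmic factor. Our method also gives a core guarantee when entitlements are defined as in the general theory of justified representation.
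\end{abstract}

\tableofcontents

\section{Introduction}

We consider elections in which a subset of candidates has to be chosen, the voters have additive utilities, and only some subsets are feasible. Our aim is an outcome in the \emph{core}~\cite{aziz,fms}: no coalition formed by a fraction $\gamma$ of the voters should be able to make all its members better off using a $\gamma$ fraction of the available resources. Unlike the axioms of justified representation, the core also protects coalitions whose members want different things and enjoy different levels of satisfaction.

Two lines of research meet here. Masa\v{r}\'ik, Pierczy\'nski, and Skowron~\cite{mps} extended justified representation to general feasibility constraints, and Skowron~\cite{general} designed rules for that model which handle additive utilities and give cohesive groups up to about half of their entitlement. For a single constraint much more is now known. Becker, Greger, and Peters~\cite{bgp} proved that every approval-based committee election has a non-empty core, and Skowron~\cite{uptoone} proved that the core up to one candidate is non-empty in participatory budgeting with additive utilities. We ask whether the core can be attained in the general model. We focus on matroids, which cover committee elections with diversity quotas as well as public decisions.

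\subsection*{The Core and Feasibility Constraints}

We describe the constraints by quotas, and give each coalition its proportional share of every quota. For a single quota this is the usual core. For several constraints the definition was considered by Fain, Munagala, and Shah~\cite[Appendix~C]{fms}, who obtain approximate guarantees when all capacities are large. Jiang, Munagala, and Wang~\cite{jmw} obtain stability after shrinking the shares by a large constant factor.

Two other definitions have been studied. In the main one of Fain et al.~\cite{fms}, a coalition picks an entire feasible outcome and its utilities are multiplied by $\gamma$. They show that for matroids this core is non-empty up to two candidates. Such a coalition, however, can never claim more than a $\gamma$ fraction of any one candidate, so for committee elections the notion does not imply the usual core. In the restrained core of Mavrov, Munagala, and Shen~\cite{mms}, the other voters keep a part of the outcome, and the coalition completes it and enjoys both parts. For matroids this core can be approximated within a factor of $2$, but not within a factor below $16/15$.

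\subsection*{One Quota versus Many Quotas}

Our first result is that the existence theorems of~\cite{bgp,uptoone} fail once there are many quotas. For every $L$ we construct an approval-based election, with quotas on disjoint groups of candidates, in which each outcome is blocked by a coalition whose members all gain more than $L$ representatives (Theorem~\ref{thm:empty}). The coalition uses only its own share of the seats, and it selects whole candidates. The cause is indivisibility alone, since the core of the fractional version of the election is non-empty. Quantitatively, even if the members must also gain a factor of $1+\epsilon$, an additive loss of $\Omega(1/\epsilon)$ candidates cannot be avoided.

\subsection*{Rules Based on Fractional Benchmarks}

Our second result nearly matches this bound. For every matroid and all additive utilities, a factor of $1+\epsilon$ can be attained with an additive loss of $O(\epsilon^{-1}\log(2/\epsilon))$ candidates (Theorem~\ref{thm:core}). The loss does not depend on the number of voters, candidates, or quotas, nor on the sizes of the quotas. The guarantee holds even against fractional proposals, so it remains meaningful when a share amounts to less than one seat, as in public decisions.

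The rule has two steps. It first takes a fractional outcome in the core, which serves as a benchmark. It then maximizes a welfare function that heavily penalizes leaving a voter below her benchmark utility. Some voters may still end up far below the benchmark, but we prove that they form only a small part of \emph{every} blocking coalition. The other members could then block the benchmark itself.

The second step works for any benchmark. We use this to obtain a core guarantee also for the entitlements of~\cite{mps,general}, which are defined without reference to quotas (Theorem~\ref{thm:secure}). Both positive theorems concern existence, and we do not give polynomial-time algorithms.

\section{The Model}

An \emph{election} consists of a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a utility function $u_i\colon C \to \reals_{\geq 0}$ for each voter $i$. We write $u_{\max} = \max_{i,c} u_i(c)$ and assume that $u_{\max}>0$. The election is \emph{approval-based} if all utilities are $0$ or $1$. For $x \in [0,1]^C$ and $Z \subseteq C$ we let
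\begin{align*}
u_i(x) = \sum_{c \in C} u_i(c)x_c \qquad \text{and} \qquad x(Z) = \sum_{c \in Z} x_c \text{,}
\end{align*}
and we identify sets of candidates with their indicator vectors. For a real number $y$ we write $y^+ = \max(y,0)$ and $y^- = \max(-y,0)$.

\subsection{Feasibility Constraints}

A \emph{quota system} is a family of \emph{groups} $Z \subseteq C$, each with a non-negative integer \emph{quota} $k_Z$. A set $W \subseteq C$ is \emph{feasible} if $|W \cap Z| \leq k_Z$ for each group $Z$. We denote the family of feasible sets by $\feasibles$ and also call them \emph{outcomes}. For $\gamma \in [0,1]$, the \emph{$\gamma$-share} of the quotas is
\begin{align*}
P(\gamma) = \left\{x \in [0,1]^C \colon x(Z) \leq \gamma k_Z \text{ for each group } Z \right\} \text{.}
\end{align*}

Recall that $\feasibles$ is a \emph{matroid} if every feasible set can be extended by some new element of any larger feasible set while staying feasible. The maximal feasible subsets of a set $Z$ are then called its \emph{bases}. They all have the same size, $\rank(Z)$. A \emph{circuit} is a minimal infeasible set.

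\begin{definition}[Matroid quotas]
A quota system is a system of \emph{matroid quotas} if $\feasibles$ is a matroid and $P(1) = \conv(\feasibles)$. \hfill $\lrcorner$
\end{definition}

Quotas on disjoint or nested groups are matroid quotas. Moreover, every matroid can be described by matroid quotas. Indeed, by Edmonds' theorem~\cite{edmonds}, $\conv(\feasibles)$ consists of the vectors $x \geq 0$ with $x(Z) \leq \rank(Z)$ for all $Z \subseteq C$. It is enough to take as groups the unions of circuits, because deleting from $Z$ an element that lies in no circuit of $Z$ lowers the rank by one. Our positive result holds for every description.

\subsection{Proportionality Axioms}

\begin{definition}[The core]\label{def:core}
Let $\epsilon, L \geq 0$. An outcome $W$ is in the \emph{$(\epsilon, L)$-core} if for each non-empty $S \subseteq N$ and each set $X \subseteq C$ with $X \in P(|S|/n)$ there is a voter $i \in S$ such that
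\begin{align*}
u_i(X) \leq (1+\epsilon)\, u_i(W) + L \cdot u_{\max} \text{.}
\end{align*}
It is in the \emph{strong $(\epsilon, L)$-core} if the same holds with any vector $y \in P(|S|/n)$ in place of~$X$. \hfill $\lrcorner$
\end{definition}

Suppose that $C$ is the only group. Then the $(0,0)$-core is the usual core, which is non-empty for approval ballots~\cite{bgp}, and the $(0,1)$-core is non-empty for additive utilities~\cite{uptoone}. The deviations in the main definition of~\cite{fms} are the vectors $y = \gamma X$ with $X \in \feasibles$, all of which lie in $P(\gamma)$.

The next example explains why we restrict attention to matroids. It enlarges a familiar cyclic instance with an empty core (see, e.g.,~\cite{fms}).

\begin{example}\label{ex:nonmatroid}
Six voters are arranged in two directed triangles, and $i'$ denotes the successor of $i$. For each voter $i$ there is a bundle $C_i$ of $k$ candidates, each worth $2$ to $i$, $1$ to $i'$, and $0$ to the others. Any four candidates from four different bundles form a group with quota $3$. An outcome meets at most three bundles, so in one of the triangles it meets no bundle other than, say, $C_i$. Voters $i'$ and $i''$ then have utilities of at most $k$ and $0$. The bundle $C_{i'}$ lies in $P(1/3)$ and gives them $2k$ and $k$. Thus, for every $\epsilon<1$ and every $L$, the $(\epsilon,L)$-core is empty when $k$ is large. \hfill $\lrcorner$
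\end{example}

\section{Emptiness of the Core with Approval Utilities}

In this section we build an election whose core is empty by a wide margin. The voters live in districts. A number of common issues must be decided, and every way of deciding them favors some districts at the expense of others. A coalition of two thirds of the voters, in contrast, can treat all districts equally. It then loses members in the favored districts, whose voters are harder to please, and gains members in the remaining ones. We design the districts so that the gains exceed the losses.

\subsection{The Construction}

Fix $\epsilon, L \geq 0$ with $\epsilon (L+1) \leq 10^{-12}$. We make no attempt to optimize the constants. Let
\begin{align*}
s = 27\,000\,(\lceil L \rceil + 1), \qquad h = s^2, \qquad g = 120\,000\, s \text{.}
\end{align*}
There is one \emph{district} for each $\sigma \in \{-1,1\}^h$. It has $27g$ voters: $3g$ \emph{singles}, divided into \emph{clubs} $1$, $2$, and $3$ of size $g$ each, and $24g$ \emph{coupled} voters, who form $12g$ couples. A \emph{personal} candidate of a voter is approved by her alone. A \emph{joint} candidate of a couple is approved by exactly its two members. The candidates are partitioned into the following groups.
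\begin{enumerate}
\item For each $j \in \{1, \ldots, h\}$ there is an \emph{issue group} with quota $3$. It has six candidates $c(j,\kappa,\nu)$, where $\kappa \in \{1,2,3\}$ and $\nu \in \{-1,1\}$. Candidate $c(j,\kappa,\nu)$ is approved by the members of club $\kappa$ in all districts with $\sigma_j = \nu$.
\item For each district there is a group $A_\sigma$ with quota $25.5\,gh$. It contains $2h$ joint candidates for each couple of the district, and an unlimited supply of personal candidates for each of its singles.
\item For each district there is a group $B_\sigma$ with quota $5400\,gh$. It contains $200h$ personal candidates for each single of the district, and an unlimited supply of personal candidates for each of its coupled voters.
\end{enumerate}
Here, an unlimited supply means as many candidates as the quota of the group.

For the rest of the section fix an outcome $W$. Adding candidates to $W$ only makes blocking harder, so we assume that $W$ has exactly three candidates in each issue group. Let $d_j$ be the sum of their signs $\nu$ in the $j$-th group. The total utility that the singles of district $\sigma$ obtain from the issue groups is
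\begin{align*}
\sum_{j=1}^h g \cdot \frac{3 + \sigma_j d_j}{2} = 1.5\,gh + D_\sigma, \qquad \text{where} \qquad D_\sigma = \frac{g}{2}\sum_{j=1}^h \sigma_j d_j \text{.}
\end{align*}
Note that $|D_\sigma| \leq 1.5\,gh$.

\begin{lemma}\label{lem:noise}
For a uniformly random district $\sigma$ we have $\E[D_\sigma] = 0$ and $\E|D_\sigma| \geq gs/4$.
\end{lemma}
\begin{proof}
The first claim follows by symmetry. Each $d_j$ is odd, so $\E[D_\sigma^2] \geq g^2h/4$. Expanding the fourth power gives $\E[D_\sigma^4] \leq 3\,\E[D_\sigma^2]^2$. By H\"older's inequality,
\begin{align*}
\E|D_\sigma| \geq \frac{\E[D_\sigma^2]^{3/2}}{\E[D_\sigma^4]^{1/2}} \geq \sqrt{\frac{g^2h}{12}} \geq \frac{gs}{4} \text{.}
\end{align*}
\end{proof}

\subsection{Utilities within a District}

We now fix a district and omit the index $\sigma$. Define the \emph{surplus} of a voter as $y_i = u_i(W) - 201h$ if she is single, and as $y_i = u_i(W) - 202h$ if she is coupled. Let $Y^+$ and $Y^-$ be the sums of $y_i^+$ and of $y_i^-$ over the singles. Let $Y_{\mathrm c}$ be the sum of $y_i$ over the coupled voters. Finally, let $K_i = \lfloor \epsilon u_i(W) + L \rfloor + 1$ be the gain that a blocking coalition has to offer to voter $i$, and let $K$ be the sum of $K_i$ over the district.

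\begin{lemma}\label{lem:accounting}
For each $\mu \in [1,2]$ we have $Y_{\mathrm c} \leq \mu\,(D - Y^+ + Y^-)$. Moreover, $K \leq gs/500$.
\end{lemma}
\begin{proof}
Suppose that $W$ omits $J_A$ of the $24gh$ joint candidates in $A$, and $J_B$ of the $600gh$ personal candidates that the singles have in $B$. The total utility of the singles is at most
\begin{align*}
(1.5\,gh + D) + (25.5\,gh - 24gh + J_A) + (600gh - J_B) = 603gh + D + J_A - J_B \text{,}
\end{align*}
and the total utility of the coupled voters is at most
\begin{align*}
2(24gh - J_A) + (5400gh - 600gh + J_B) = 4848gh + J_B - 2J_A \text{.}
\end{align*}
Since $603 = 3 \cdot 201$ and $4848 = 24 \cdot 202$, this says that $Y^+ - Y^- \leq D + J_A - J_B$ and $Y_{\mathrm c} \leq J_B - 2J_A$. Hence
\begin{align*}
Y_{\mathrm c} \leq J_B - 2J_A \leq \mu(J_B - J_A) \leq \mu\,(D - Y^+ + Y^-) \text{.}
\end{align*}
The same two bounds show that the total utility in the district is at most $5453\,gh$. We have $\epsilon s \leq 54\,000\,\epsilon(L+1) < 10^{-7}$, and so
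$K \leq 5453\,\epsilon g s^2 + 27g(L+1) \leq gs/1000 + gs/1000$.
\end{proof}

\subsection{The Blocking Coalition}

The coalition will choose one club number $\kappa$ and fill its two seats in each issue group with the candidates of that club. Let $X_\kappa$ be the set of all candidates $c(j,\kappa,\nu)$. In every district it gives utility exactly $h$ to each member of club $\kappa$. Within the fixed district, let
\begin{align*}
E_\kappa = \sum_{i \text{ in club } \kappa} \min(h, y_i^+) \qquad \text{and} \qquad \bar E = \frac{E_1+E_2+E_3}{3} \text{.}
\end{align*}
Then $0 \leq E_\kappa \leq \min(gh, Y^+)$ and $\bar E \leq Y^+/3$. Define $\delta = \delta(\sigma,\kappa)$ by
\begin{align}\label{eq:delta}
200h\,\delta = -0.85\,D + 0.04\,|D| - 2(E_\kappa - \bar E) - \frac{gs}{200} \text{.}
\end{align}
The bounds on $D$ and $E_\kappa$ give
\begin{align}\label{eq:deltabound}
|\delta| \leq \frac{g}{40} \qquad \text{and} \qquad 200h\,|\delta| \leq |D| + 2Y^+ + \frac{gs}{200} \text{.}
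\end{align}
Two thirds of a district are $18g$ voters. The next lemma says that two thirds of its seats suffice to attract about $\delta$ voters more than that.

\begin{lemma}\label{lem:district}
For each district and each $\kappa$ there are a set $S$ of at least $18g + \delta - 3$ voters of the district and a set $X \subseteq A \cup B$ with $|X \cap A| \leq 17gh$ and $|X \cap B| \leq 3600gh$, such that $u_i(X \cup X_\kappa) \geq u_i(W) + K_i$ for each $i \in S$.
\end{lemma}
\begin{proof}
\emph{The voters.} Let $G$ consist of all singles with $y_i \leq 0$ and all members of club $\kappa$ with $y_i \leq h$. Let $R$ be the set of coupled voters with $u_i(W) < 2h$. Define $\theta$ by
\begin{align}\label{eq:theta}
|G| + 24g\theta + |R|/8 = 18g + \delta \text{.}
\end{align}
Since $|G| \leq 3g$, $|R| \leq 24g$, and $|\delta| \leq g/40$, we have $\theta \in [0.49,\, 0.76]$.

Call a couple \emph{intact} if it is disjoint from $R$. Let $n_1 \geq 12g - |R|$ be the number of intact couples, and let $n_2$ be the number of voters outside $R$ whose partner is in $R$. Choose the $\lfloor \theta n_1 \rfloor$ intact couples with the lowest total utility from $W$. Among the $n_2$ voters just mentioned, choose the $\lfloor \theta n_2 \rfloor$ with the lowest utility. Let $H$ consist of all these chosen voters together with $R$, and let $S = G \cup H$. Then
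\begin{align*}
|S| \geq |G| + |R| + \theta(24g - |R|) - 3 \geq |G| + 24g\theta + |R|/8 - 3 = 18g + \delta - 3 \text{,}
\end{align*}
and, as utilities are non-negative,
\begin{align}\label{eq:utilH}
\sum_{i \in H} u_i(W) \leq 2h|R| + \theta\,(4848gh + Y_{\mathrm c}) \text{.}
\end{align}
Let $K_G$ and $K_H$ be the sums of $K_i$ over $G$ and over $H$.

\emph{The candidates for the singles.} Each $i \in G$ receives $200h - \min(200h, y_i^-)$ of her personal candidates from $B$. From $A$ she receives $y_i^+ + K_i$ personal candidates if she is in club $\kappa$, and $h + K_i$ otherwise (in which case $y_i^+ = 0$). Together with $X_\kappa$, this gives her the utility
\begin{align*}
201h + y_i^+ - \min(200h, y_i^-) + K_i \geq u_i(W) + K_i \text{.}
\end{align*}
Since $y_i^- \leq 201h$, we have $\min(200h, y_i^-) \geq 0.9\,y_i^-$. All singles with a negative surplus are in $G$, so the singles use at most $200h|G| - 0.9\,Y^-$ seats in $B$. In $A$ they use
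\begin{align*}
h|G| + K_G + \sum_{i \text{ in club } \kappa} \big(\min(h, y_i^+) - h\big) = h|G| + K_G + E_\kappa - gh
\end{align*}
seats. Out of the $17gh$ seats in $A$, this leaves $h(18g - |G|) - E_\kappa - K_G$. This number is positive, and by~\eqref{eq:theta} it is at least $24g\theta h - h|\delta| - E_\kappa - K_G$.

\emph{The candidates for the coupled voters.} We put as many joint candidates of the chosen intact couples as possible on the remaining seats in $A$. These couples have $2h\lfloor \theta n_1 \rfloor \geq 24g\theta h - 2h|R| - 2h$ joint candidates. Thus, the number $Q$ of those we select satisfies
\begin{align*}
Q \geq 24g\theta h - 2h|R| - 2h - h|\delta| - E_\kappa - K_G \text{.}
\end{align*}
So far no voter $i \in H$ has utility above $u_i(W)$, because the members of intact couples have $u_i(W) \geq 2h$. We raise the utility of each $i \in H$ to exactly $u_i(W) + K_i$ with her personal candidates from $B$. By~\eqref{eq:utilH}, the number of seats this takes is
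\begin{align*}
\sum_{i \in H} u_i(W) + K_H - 2Q \leq 4800\,g\theta h + \theta Y_{\mathrm c} + 6h|R| + 2h|\delta| + 2E_\kappa + 2K + 4h \text{.}
\end{align*}

\emph{The number of seats used in $B$.} By~\eqref{eq:theta} we have $200h|G| + 4800\,g\theta h = 3600gh + 200h\delta - 25h|R|$. Adding the seats used by $G$ and by $H$, we get
\begin{align}\label{eq:excess}
|X \cap B| - 3600gh \leq 200h\delta + 2h|\delta| + \theta Y_{\mathrm c} - 0.9\,Y^- + 2E_\kappa + 2K + 4h \text{.}
\end{align}
Let $\lambda = 0.8$ if $D \geq 0$, and $\lambda = 0.9$ otherwise. In both cases $\lambda/\theta \in [1,2]$, so Lemma~\ref{lem:accounting} yields
\begin{align*}
\theta Y_{\mathrm c} \leq \lambda\,(D - Y^+ + Y^-) \leq 0.85\,D - 0.05\,|D| - 0.8\,Y^+ + 0.9\,Y^- \text{.}
\end{align*}
We substitute this inequality, \eqref{eq:delta}, and the second bound of~\eqref{eq:deltabound} into~\eqref{eq:excess}. The terms with $D$, $|D|$, $Y^-$, and $E_\kappa$ cancel, and we are left with
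\begin{align*}
|X \cap B| - 3600gh &\leq 2\bar E - 0.78\,Y^+ - 0.99 \cdot \frac{gs}{200} + 2K + 4h \\
&\leq \left(\frac{2}{3} - 0.78\right) Y^+ + gs\left(-\frac{0.99}{200} + \frac{1}{250} + \frac{1}{30\,000}\right) < 0 \text{.}
\end{align*}
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:empty}
For all $\epsilon, L \geq 0$ with $\epsilon(L+1) \leq 10^{-12}$ there is an approval-based election with quotas on disjoint groups whose $(\epsilon, L)$-core is empty. In particular, for every $L$ the $(0,L)$-core can be empty.
\end{theorem}
\begin{proof}
Consider the election and the arbitrary outcome $W$ fixed above. Choose $\sigma$ and $\kappa$ independently and uniformly at random. By~\eqref{eq:delta} and Lemma~\ref{lem:noise},
\begin{align*}
200h \cdot \E[\delta(\sigma,\kappa)] = 0.04\,\E|D_\sigma| - \frac{gs}{200} \geq \frac{gs}{200} = 600h \text{.}
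\end{align*}
Hence, for some $\kappa$ the average of $\delta(\sigma,\kappa)$ over the districts is at least $3$. Apply Lemma~\ref{lem:district} with this $\kappa$ in every district. The resulting sets of voters have at least $18g$ members on average, so their union $S^*$ contains at least $2n/3$ voters. Let $X^*$ be the union of $X_\kappa$ and of the resulting sets of candidates. It uses $2$ seats in each issue group, at most $17gh$ in each $A_\sigma$, and at most $3600gh$ in each $B_\sigma$. Thus, $X^* \in P(2/3) \subseteq P(|S^*|/n)$. Finally, each $i \in S^*$ has $u_i(X^*) \geq u_i(W) + K_i > (1+\epsilon)u_i(W) + L$.
\end{proof}

\section{The Benchmark Rule}\label{sec:rule}

In this section we show that the loss in Theorem~\ref{thm:empty} is, up to a logarithm, the worst possible. From now on $\feasibles$ is a matroid, and we rescale the utilities so that $u_{\max} = 1$.

\subsection{General Scheme}

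Fix $\epsilon \in (0,1]$ and let
\begin{align*}
\eta = \frac{\epsilon}{5}, \qquad q = \frac{3}{\eta}\ln\frac{1}{\eta}, \qquad M = 2 + \frac{3q}{\eta}, \qquad L_\epsilon = \frac{230}{\epsilon}\ln\frac{5}{\epsilon} \text{.}
\end{align*}
Then $q > 2$ and $\epsilon M = 2\epsilon + 15q \leq L_\epsilon$. Since $\ln(1+\eta) \geq 2\eta/3$, we also have
\begin{align}\label{eq:params}
\left(\frac{M}{M-2}\right)^q \leq e^{2\eta/3} \leq 1+\eta \qquad \text{and} \qquad (1+\eta)^q \geq \eta^{-2} \text{.}
\end{align}

The rule takes a fractional outcome $x \in \conv(\feasibles)$, called the \emph{benchmark}. It returns a basis $W$ of $C$ that maximizes the score
\begin{align*}
\Psi(W) = \sum_{i \in N} \varphi_i\big(u_i(W)\big), \qquad \text{where} \qquad \varphi_i(u) = -\frac{1}{q-1}\left(\frac{u_i(x) + M}{u + M - 1}\right)^{q-1} \text{.}
\end{align*}
Each $\varphi_i$ is concave and strictly increasing on $[-1,\infty)$. In particular, $W$ maximizes $\Psi$ over all of $\feasibles$ and is Pareto optimal. For the analysis we set
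\begin{align*}
U_i = u_i(W) + M, \qquad z_i = \frac{u_i(x) + M}{U_i}, \qquad a_i = \varphi_i'\big(u_i(W)+1\big) = \frac{z_i^{q-1}}{U_i} \text{.}
\end{align*}
The ratio $z_i$ measures how far voter $i$ lags behind the benchmark, and $a_i$ is the weight that the rule gives to her next unit of utility.

\subsection{Prices of the Candidates}

As in the swap arguments for Proportional Approval Voting and for Nash welfare~\cite{aziz,fms,mms,mps}, we price the candidates by their marginal contributions:
\begin{align*}
w_c = \Psi(W \cup \{c\}) - \Psi(W \setminus \{c\}) \geq 0, \qquad w(W) = \sum_{c \in W} w_c \text{.}
\end{align*}

\begin{lemma}\label{lem:prices}
The prices have the following properties.
\begin{enumerate}
\item[(i)] For each $c \in C$ we have $w_c \geq \sum_{i \in N} a_i u_i(c)$.
\item[(ii)] If $c \notin W$, $e \in W$, and $(W \setminus \{e\}) \cup \{c\} \in \feasibles$, then $w_c \leq w_e$.
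\item[(iii)] For each $x' \in \conv(\feasibles)$ we have $\sum_{c \in C} w_c x'_c \leq w(W)$.
\item[(iv)] $w(W) \leq (1+\eta)^q\, n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding or removing one candidate changes the utility of a voter by at most $1$. On the interval $[u_i(W)-1,\, u_i(W)+1]$ the derivative of $\varphi_i$ is at least $a_i$, and it is at most $a_i (U_i/(U_i-2))^q \leq (1+\eta)a_i$ by~\eqref{eq:params}. Therefore,
\begin{align}\label{eq:sandwich}
\sum_{i \in N} a_i u_i(c) \leq w_c \leq (1+\eta)\sum_{i \in N} a_i u_i(c) \text{,}
\end{align}
which proves (i). By concavity, adding $c$ to $W \setminus \{e\}$ raises the score by at least $w_c$. Exchanging $e$ for $c$ thus changes the score by at least $w_c - w_e$, and (ii) follows from the optimality of $W$. In a matroid, a basis whose weight cannot be increased by a single exchange has maximum weight. As the prices are non-negative, this gives (iii).

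For (iv), we apply (iii) to the benchmark and use~\eqref{eq:sandwich}:
\begin{align*}
\sum_{i \in N} a_i u_i(x) \leq w(W) \leq (1+\eta)\sum_{i \in N} a_i u_i(W) \text{.}
\end{align*}
Adding $M\sum_i a_i$ on the left and $(1+\eta)M\sum_i a_i$ on the right gives $\sum_i z_i^q \leq (1+\eta)\sum_i z_i^{q-1}$. Let $\zeta = \frac1n\sum_i z_i^{q-1}$. By Jensen's inequality, $\zeta^{q/(q-1)} \leq \frac1n\sum_i z_i^q \leq (1+\eta)\zeta$, so $\zeta \leq (1+\eta)^{q-1}$. Hence $w(W) \leq (1+\eta)\sum_i a_i U_i = (1+\eta)\,n\zeta \leq (1+\eta)^q\, n$.
\end{proof}

The next lemma transfers guarantees from the benchmark to the outcome. It concerns a coalition whose members claim utilities $t_i$. Condition (a) says that the benchmark respects the proportionally reduced claims of all subcoalitions. Condition (b) says that the claimed gains are worth no more than the coalition's share of the total price.

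\begin{lemma}\label{lem:transfer}
Let $S \subseteq N$ be non-empty, and let $(t_i)_{i \in S}$ be real numbers such that:
\begin{enumerate}
\item[(a)] each non-empty $S' \subseteq S$ contains a voter $i$ with $\frac{|S'|}{|S|}\, t_i \leq u_i(x) + 1$, and
\item[(b)] $\sum_{i \in S} a_i\big(t_i - u_i(W)\big) \leq \frac{|S|}{n}\, w(W)$.
\end{enumerate}
Then some voter $i \in S$ has $t_i \leq (1+\epsilon)u_i(W) + L_\epsilon$.
\end{lemma}
\begin{proof}
Suppose not. Since $L_\epsilon \geq \epsilon M$, each $i \in S$ has $t_i - u_i(W) > \epsilon U_i$. By (b) and Lemma~\ref{lem:prices}(iv),
\begin{align*}
\epsilon \sum_{i \in S} z_i^{q-1} \leq (1+\eta)^q\,|S| \text{.}
\end{align*}
By~\eqref{eq:params}, the number of voters in $S$ with $z_i > (1+\eta)^2$ is therefore at most
\begin{align*}
\frac{(1+\eta)^{2-q}}{\epsilon}\,|S| \leq \frac{(1+\eta)^2\eta^2}{5\eta}\,|S| \leq \eta\,|S| \text{.}
\end{align*}
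Let $S'$ consist of the other voters from $S$. Condition (a) gives a voter $i \in S'$ with
\begin{align*}
(1-\eta)\,t_i \leq u_i(x) + 1 = z_iU_i - M + 1 \leq (1+\eta)^2\,U_i - M + 1 \text{.}
\end{align*}
On the other hand, $t_i > (1+5\eta)U_i - M$. Since $\eta \leq 1/5$ and $\eta M \geq 1$, this implies
\begin{align*}
(1-\eta)\,t_i > (1-\eta)(1+5\eta)\,U_i - M + \eta M \geq (1+\eta)^2\,U_i - M + 1 \text{,}
\end{align*}
which is a contradiction.
\end{proof}

\subsection{Core Guarantee of the Benchmark Rule}

It remains to choose the benchmark. Non-emptiness of the core for divisible public goods is classical~\cite{foley,scarf}, and we include the short argument for our setting. It uses the following theorem of Scarf~\cite{scarf}. Let each non-empty $S \subseteq N$ have a set $V(S) \subseteq \reals^S$ that is non-empty, closed, downward closed, and bounded from above. Call weights $\lambda_S \geq 0$ \emph{balanced} if $\sum_{S \ni i}\lambda_S = 1$ for each $i$. Assume that, for all balanced weights, every $v \in \reals^N$ whose restriction to each $S$ with $\lambda_S>0$ lies in $V(S)$ belongs to $V(N)$. Then there is $v \in V(N)$ such that no $V(S)$ contains a vector exceeding $v$ in all coordinates from $S$.

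\begin{lemma}\label{lem:fractional}
For each quota system there is $x \in P(1)$ such that for each non-empty $S \subseteq N$ and each $y \in P(|S|/n)$ some voter $i \in S$ has $u_i(y) \leq u_i(x)$.
\end{lemma}
\begin{proof}
Let $V(S)$ be the downward closure of the compact set $\{(u_i(y))_{i \in S} \colon y \in P(|S|/n)\}$. Take balanced weights and a vector $v$ as in Scarf's condition, with witnesses $y^S \in P(|S|/n)$. Define $x'_c = \min(1, \sum_S \lambda_S y^S_c)$. For each group $Z$ we have $x'(Z) \leq \sum_S \lambda_S \frac{|S|}{n} k_Z = k_Z$, so $x' \in P(1)$. For each voter $i$ we have $x'_c \geq \sum_{S \ni i}\lambda_S y^S_c$, because this sum is at most $1$. Thus $u_i(x') \geq v_i$, and $v \in V(N)$. Scarf's theorem applies, and we let $x$ be a witness for the vector that it provides.
\end{proof}

\begin{theorem}\label{thm:core}
For each election with matroid quotas and each $\epsilon \in (0,1]$, the strong $(\epsilon, L_\epsilon)$-core contains a Pareto optimal outcome, where $L_\epsilon = \frac{230}{\epsilon}\ln\frac{5}{\epsilon}$.
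\end{theorem}
\begin{proof}
Let $W$ be the outcome of the benchmark rule for the vector $x \in P(1) = \conv(\feasibles)$ from Lemma~\ref{lem:fractional}. Take a non-empty $S \subseteq N$, let $\gamma = |S|/n$, and let $y \in P(\gamma)$. We verify the conditions of Lemma~\ref{lem:transfer} for $t_i = u_i(y)$.

For each non-empty $S' \subseteq S$ the vector $\frac{|S'|}{|S|}\,y$ lies in $P(|S'|/n)$, so (a) follows from Lemma~\ref{lem:fractional}. For (b), define $x'_c = 1-\gamma$ for $c \in W$ and $x'_c = y_c$ for $c \notin W$. For each group $Z$ we have $x'(Z) \leq (1-\gamma)k_Z + \gamma k_Z$, so $x' \in P(1) = \conv(\feasibles)$. Lemma~\ref{lem:prices}(iii) now gives $\sum_{c \notin W} w_c y_c \leq \gamma\, w(W)$. Using $y_c \leq 1$ for $c \in W$, and then Lemma~\ref{lem:prices}(i), we obtain
\begin{align*}
\sum_{i \in S} a_i\big(u_i(y) - u_i(W)\big) \leq \sum_{c \notin W} y_c \sum_{i \in S} a_i u_i(c) \leq \sum_{c \notin W} w_c y_c \leq \gamma\, w(W) \text{.}
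\end{align*}
\end{proof}

By rescaling the utilities of each voter separately, one can replace $u_{\max}$ in this guarantee with the highest utility that the voter in question assigns to a candidate. Together, Theorems~\ref{thm:empty} and~\ref{thm:core} determine the best possible guarantee up to a logarithmic factor.

\begin{corollary}
Let $L^*(\epsilon)$ be the infimum of the values $L$ for which every election with matroid quotas has a non-empty $(\epsilon,L)$-core. As $\epsilon \to 0$, we have $L^*(\epsilon) = \Omega(1/\epsilon)$ and $L^*(\epsilon) = O(\log(1/\epsilon)/\epsilon)$. The same bounds hold for the strong core, and for approval-based elections with quotas on disjoint groups.
\end{corollary}

\section{The Benchmark Rule for General Entitlements}

The axioms of~\cite{mps,general} do not divide quotas. There, a group is entitled to whatever it can obtain after the remaining voters have made a choice of proportional size. The following definition applies this idea in the spirit of the core, with a separate target for each member.

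\begin{definition}[Secured utilities]\label{def:secure}
A non-empty set $S \subsetneq N$ \emph{secures} the utilities $(\alpha_i)_{i \in S}$ if there is a positive integer $\beta$ with the following property. For each $T \in \feasibles$ with $|T| < \beta \cdot \frac{n-|S|}{|S|}$ there is a set $X$ such that $|X| \leq \beta$, $X \cup T \in \feasibles$, and $u_i(X) \geq \alpha_i$ for all $i \in S$. \hfill $\lrcorner$
\end{definition}

A group $S \neq N$ that is $\alpha$-cohesive in the sense of~\cite{general} secures $\alpha$ for each of its members. PropRank gives such a group an average utility of at least $\frac{1-\gamma}{2}\alpha - \frac12 u_{\max}$, where $\gamma = |S|/n$~\cite{general}. For groups whose members all have the same target, some outcome meets the target of at least one member of each group~\cite{mps}. Both results hold for arbitrary constraints. We will show that for matroids one can allow arbitrary targets and lose essentially only the factor of $1-\gamma$.

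Some multiplicative loss is necessary here, even for plain committee elections. As with the restrained core~\cite{mms}, the reason is that a group may benefit from the candidates chosen by the others.

\begin{example}\label{ex:secure}
There are four voters, and for each pair of them there are $k$ candidates approved by exactly this pair, where $48$ divides $k$. All sets of size at most $k$ are feasible. We claim that for each outcome $W$ some group secures the utilities $\alpha_i = u_i(W) + k/48$.

Order the voters so that $u_1(W) \geq \dots \geq u_4(W)$. These utilities sum to at most $2k$. A single voter secures $k/4$ (with $\beta = k/4$), and a pair secures $k/2$ (with $\beta = k/2$). We may thus assume that $u_4(W) > 11k/48$ and $u_3(W) > 23k/48$, which implies $u_2(W) < 31k/48$. For $S = \{2,3,4\}$ the targets then lie in $[k/4,\, 2k/3]$ and sum to at most $3k/2 + k/16$.

Let $\beta = k$, take any $T$ with $|T| < k/3$, and extend it to size $k/3$. Each candidate is approved by a member of $S$, and each target is at least $k/4$. Hence the remaining needs $d_i = (\alpha_i - u_i(T))^+$ sum to at most $3k/2 + k/16 - k/4 < 4k/3$. We can therefore choose integers $0 \leq m_i \leq 2k/3 - d_i$, for $i \in S$, that sum to $2k/3$. Let $X$ consist of $T$ and, for each $i \in S$, of $m_i$ further candidates of the pair $S \setminus \{i\}$. Then $|X| = k$, and each $i \in S$ gains $2k/3 - m_i \geq d_i$ over $T$. \hfill $\lrcorner$
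\end{example}

\subsection{A Benchmark Based on Virtual Money}

We need a different benchmark. As in the Phragm\'en rule and in PropRank, we imagine that each voter has earned $\tau$ dollars by time $\tau$, and we give priority to the candidates that are fully funded earlier. The cost of a candidate is shared in proportion to the voters' bids, as in Lindahl equilibria with funding caps~\cite{kp}, and each voter keeps a reserve, as in~\cite{bgp}. The payments are recomputed at every time, and the benchmark is obtained as a fixed point.

\begin{lemma}\label{lem:money}
There is $x \in \conv(\feasibles)$ with the following property. If $S$ secures $(\alpha_i)_{i \in S}$ and $\gamma = |S|/n$, then condition (a) of Lemma~\ref{lem:transfer} holds for $t_i = (1-\gamma)\alpha_i$.
\end{lemma}
\begin{proof}
\emph{The payments.} For a vector $r \in \reals_{>0}^N$, let $R_c = \sum_{i \in N} r_i u_i(c)$ and $p_{ic} = r_iu_i(c)/\max(1,R_c)$. Note that $\sum_i p_{ic} = \min(1,R_c)$. Given $x \in \conv(\feasibles)$ and $\tau>0$, consider the equations
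\begin{align}\label{eq:budget}
r_i + \sum_{c \in C} p_{ic}x_c = \tau \qquad \text{for each } i \in N \text{.}
\end{align}
Their solutions are the fixed points of the continuous map given by $r_i \mapsto \tau/\big(1 + \sum_c x_cu_i(c)/\max(1,R_c)\big)$. This map takes values in $[\tau/(m+1),\, \tau]^N$, so a solution exists by Brouwer's theorem.

Let $r$ and $r'$ be solutions for the same $x$ and for $\tau \leq \tau'$, and let $\rho = \min_j r'_j/r_j$ be attained by voter $i$. Suppose that $\rho \leq 1$. Then $\max(1,R'_c) \geq \rho\max(1,R_c)$, and so $p'_{ic} \leq p_{ic}$ for each $c$. By~\eqref{eq:budget} we get $\tau' \leq \tau - (1-\rho)r_i$, which forces $\rho = 1$ and $\tau' = \tau$. It follows that the solution is unique and that each $r_i$ is strictly increasing in $\tau$. The solution is locally bounded and has a closed graph, so it is continuous in $(x,\tau)$.

\emph{The benchmark.} If some voter assigns positive utility to $c$, then $R_c$ grows strictly and continuously from $0$ to $\infty$ with $\tau$. The time $\tau_c(x)$ at which $R_c = 1$ is then well defined and continuous in $x$, and we set $\pi_c(x) = e^{-\tau_c(x)}$. For the other candidates we set $\pi_c(x) = 0$. By Kakutani's theorem, there is $x \in \conv(\feasibles)$ that maximizes $\sum_c \pi_c(x)\,x'_c$ over $x' \in \conv(\feasibles)$. This is our benchmark.

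\emph{The guarantee.} Let $S$ secure $(\alpha_i)_{i \in S}$ with the integer $\beta$, and consider the solution of~\eqref{eq:budget} for $\tau = (1-\gamma)\beta/|S|$. Let
\begin{align*}
Z = \{c \in C \colon R_c > 1\} = \{c \in C \colon \pi_c(x) > e^{-\tau}\} \text{.}
\end{align*}
The vector $x$ is the expectation of a random feasible set of maximum $\pi(x)$-weight. Each such set contains a basis of $Z$, as otherwise a candidate from $Z$ could be added to it or exchanged for a lighter one. Let $T$ be the intersection of this random set with $Z$. Then $T$ is a basis of $Z$, and it contains each $c \in Z$ with probability $x_c$. By~\eqref{eq:budget},
\begin{align*}
|T| = \rank(Z) = x(Z) = \sum_{i \in N}\sum_{c \in Z} p_{ic}x_c < n\tau = \beta \cdot \frac{n-|S|}{|S|} \text{.}
\end{align*}
For each realization of $T$ take a set $X$ as in Definition~\ref{def:secure}, and let $y$ be the expectation of $X$. Then $y(C) \leq \beta$, and $u_i(y) \geq \alpha_i$ for each $i \in S$. Since $X \cup T$ is feasible and $T$ is a basis of $Z$, we have $X \cap Z \subseteq T$. Thus $y_c \leq x_c$ for each $c \in Z$.

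Let $S' \subseteq S$ be non-empty, and let $\lambda = (1-\gamma)|S'|/|S| \leq 1$. For all $i$ and $c$ we have
\begin{align*}
r_iu_i(c)\,(\lambda y_c - x_c) \leq p_{ic}\,(\lambda y_c - x_c) \text{.}
\end{align*}
Indeed, for $c \notin Z$ the two sides are equal, while for $c \in Z$ we have $p_{ic} \leq r_iu_i(c)$ and $\lambda y_c - x_c \leq 0$. Summing over $c \in C$ and $i \in S'$, and using~\eqref{eq:budget}, we get
\begin{align*}
\sum_{i \in S'} r_i\big(\lambda\alpha_i - u_i(x) - 1\big) \leq \lambda\sum_{c \in C} y_c\sum_{i \in S'} p_{ic} - |S'|\tau \leq \lambda\beta - |S'|\tau = 0 \text{.}
\end{align*}
Hence some $i \in S'$ has $\lambda\alpha_i \leq u_i(x) + 1$, which is condition (a).
\end{proof}

\subsection{Core Guarantee for Secured Utilities}

\begin{theorem}\label{thm:secure}
For each election with matroid constraints and each $\epsilon \in (0,1]$ there is a Pareto optimal outcome $W$ with the following property. If a group $S$ secures the utilities $(\alpha_i)_{i \in S}$ and $\gamma = |S|/n$, then some voter $i \in S$ has
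\begin{align*}
(1-\gamma)\,\alpha_i \leq (1+\epsilon)\,u_i(W) + L_\epsilon \cdot u_{\max} \text{.}
\end{align*}
\end{theorem}
\begin{proof}
Let $W$ be the outcome of the benchmark rule for the vector $x$ from Lemma~\ref{lem:money}. We only need to verify condition (b) of Lemma~\ref{lem:transfer} for $t_i = (1-\gamma)\alpha_i$.

Let $\beta$ be as in Definition~\ref{def:secure}, and let $\ell = \beta(1-\gamma)/\gamma$. Let $T$ consist of the $\lceil \ell \rceil - 1$ members of $W$ with the highest prices, or of all of $W$ if there are fewer. Since $|T| < \ell$, the group has a response $X$ to $T$. Consider $c \in X \setminus W$. The set $T \cup \{c\}$ is feasible, and we can extend it with members of $W$ to a basis $(W \setminus \{e\}) \cup \{c\}$, where $e \in W \setminus T$. By Lemma~\ref{lem:prices}(ii) and the choice of $T$, we have $w_c \leq w_e \leq w(W)/\lceil \ell \rceil$. Lemma~\ref{lem:prices}(i) now gives
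\begin{align*}
\sum_{i \in S} a_i\big(t_i - u_i(W)\big) &\leq (1-\gamma)\sum_{i \in S} a_i\big(u_i(X) - u_i(W)\big) \\
&\leq (1-\gamma)\sum_{c \in X \setminus W} w_c \leq (1-\gamma)\,\frac{\beta}{\ell}\,w(W) = \gamma\, w(W) \text{.}
\end{align*}
\end{proof}

Example~\ref{ex:secure} shows that the factor of $1-\gamma$ cannot be replaced with $1$. We do not know the best dependence on $\gamma$.

\section{Conclusion}

We have determined, up to a logarithmic factor, how closely the core can be approximated under matroid quotas. The existence theorems for a single constraint do not extend to many quotas, even for approval ballots and even up to an arbitrary constant number of candidates. On the other hand, for all matroids and additive utilities the multiplicative loss can be made arbitrarily small, at the price of an additive loss that does not depend on the election. The positive results rest on one rounding rule, which carries the guarantees of a fractional outcome over to an integral one.

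Several questions remain open. We have not closed the gap between $1/\epsilon$ and $\log(1/\epsilon)/\epsilon$. Our counterexample is very large and uses many groups, so it does not decide whether the core is non-empty for approval ballots with two quotas, as in gender-balanced committees. Finally, both benchmarks come from fixed-point arguments, and we do not know whether outcomes with our guarantees can be found in polynomial time.

\begin{thebibliography}{99}

\bibitem{aziz}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem{bgp}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem{edmonds}
J.~Edmonds.
Matroids and the greedy algorithm.
\emph{Mathematical Programming}, 1:127--136, 1971.

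\bibitem{fms}
B.~Fain, K.~Munagala, and N.~Shah.
Fair allocation of indivisible public goods.
In \emph{Proceedings of EC}, 2018. arXiv:1805.03164.

\bibitem{foley}
D.~K. Foley.
Lindahl's solution and the core of an economy with public goods.
\emph{Econometrica}, 38(1):66--72, 1970.

\bibitem{jmw}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{Proceedings of STOC}, 2020. arXiv:1910.14008.

\bibitem{kp}
C.~Kroer and D.~Peters.
Computing Lindahl equilibrium for public goods with and without funding caps.
arXiv:2503.16414, 2025.

\bibitem{mps}
T.~Masa\v{r}\'ik, G.~Pierczy\'nski, and P.~Skowron.
A generalised theory of proportionality in collective decision making.
In \emph{Proceedings of EC}, 2024. arXiv:2307.06077.

\bibitem{mms}
I.-A. Mavrov, K.~Munagala, and Y.~Shen.
Fair multiwinner elections with allocation constraints.
In \emph{Proceedings of EC}, 2023. arXiv:2305.02868.

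\bibitem{scarf}
H.~E. Scarf.
The core of an $N$ person game.
\emph{Econometrica}, 35(1):50--69, 1967.

\bibitem{general}
P.~Skowron.
A general theory of proportionality with additive utilities.
arXiv:2602.08504, 2026.

\bibitem{uptoone}
P.~Skowron.
Core up-to-one for participatory budgeting with additive utilities.
arXiv:2609.15928, 2026.

\end{thebibliography}

\end{document}
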